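\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ig}{\overleftarrow{g}}
\newcommand{\vn}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\QED}{\hfill $\Box$\medskip}
\newcommand{\proofof}[1]{\noindent{\bf Proof of #1:}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{example}[theo]{Example}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title{Burkholder--Davis--Gundy inequalities for Gaussian processes}
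\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} We determine all pairs of a continuous centered Gaussian process $X$ and a continuous nondecreasing function $g$, both starting from zero, such that
$$
\E{\sup_{t\in[0,\tau]}\abs{X(t)}^p}\ \asymp\ \E{g(\tau)^p}
$$
uniformly over all stopping times $\tau$. This holds if and only if $g$ is comparable to the mean running maximum of $X$ and the standard deviation of the linear predictor of $X$ passes an integral test. The criterion does not depend on $p>0$. We also find the best upper constant up to a universal factor for $p\ge1$, and its exact asymptotics as $p\to\infty$. For fractional Brownian motion we obtain the order of both best constants, uniformly in $p\ge1$ and in the Hurst index, together with their exact asymptotics.

\section{Introduction}

Consider a centered Gaussian process $X(t),t\ge0$, which has continuous paths and starts from zero, and write $X^*(t)=\sup_{s\in[0,t]}\abs{X(s)}$. When $X$ is a Brownian motion, the Burkholder--Davis--Gundy (BDG) inequalities \cite{BG70,Bur73} state that, for every $p>0$ and every stopping time $\tau$,
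\begin{equation}\label{eq:BDG}
D_p^{-1}\norm{g(\tau)}_p\ \le\ \norm{X^*(\tau)}_p\ \le\ C_p\norm{g(\tau)}_p .
\end{equation}
Here $g(t)=\sqrt t$, $\norm{Y}_p=(\E{\abs Y^p})^{1/p}$, and the constants do not depend on $\tau$. Thus the supremum over a random interval chosen by observing the path has the same size as the supremum over an independent interval of the same law.

Inequalities of this form are known for several other processes. Sums of independent random vectors are treated by Klass \cite{Kla88,Kla90}. For the Ornstein--Uhlenbeck process, \eqref{eq:BDG} holds with $g(t)=\sqrt{\log(1+t)}$; see \cite{GP00} for $p=1$ and \cite{JZ20} for all $p$. Sufficient conditions for one-dimensional diffusions are given in \cite{CCCJ21}. These contributions rest on martingale or Markov properties. Outside that framework, the principal result concerns the fractional Brownian motion (fBm) with Hurst index $H$ and $g(t)=t^H$. Novikov and Valkeila \cite{NV99} proved both inequalities for $H>1/2$ and the lower one for $H<1/2$. The remaining inequality was established almost two decades later by Yaskov \cite{Yas19}.

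These results leave open the question of which Gaussian processes satisfy \eqref{eq:BDG}. As far as we know, no necessary and sufficient condition has been found, even for self-similar processes. The purpose of this paper is to answer the question, without any assumption of self-similarity, stationarity of increments or existence of a Volterra representation. Let $m(t)=\E{X^*(t)}$ and let $\ig$ be the inverse of $g$. For real-valued $X$, Theorem \ref{Thm:Main} shows that \eqref{eq:BDG} holds if and only if $g\asymp m$ and
\begin{equation}\label{eq:test}
\sup_{t>0}\frac1{g(t)}\int_0^\infty \sqrt{\frac{\Var\big(\E{X(t)\,|\,\FF_{\ig(e^{-u}g(t))}}\big)}{u}}\ du<\infty .
\end{equation}
In particular, for $g=m$ the upper inequality for a single $p$ implies both inequalities for all $p$. Theorem \ref{Thm:Const} characterizes the upper inequality separately and describes its best constant.

The classical good-$\lambda$ method \cite{BG70,Bur73} restarts the process at one level. For a general Gaussian process every earlier level influences the future, and a stopping rule can accumulate these influences. We therefore prove distribution function inequalities which involve all levels at once. They rely on two finite-dimensional estimates that respect the order in which the coordinates of a Gaussian vector are revealed. The first is a concentration inequality, proved by a block-by-block construction in the spirit of the couplings of Marton \cite{Mar96} and Talagrand \cite{Tal96}; see also \cite{EMM20} for online versions of concentration. The second is a multi-block counterpart of the small ball estimate of Lata{\l}a and Oleszkiewicz \cite{LO05}, which we derive from de Bruijn's identity.

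As an application we return to the fBm. Sharp constants in the Brownian case have been studied in, e.g., \cite{Dav76,CK91,SS18}, but we are not aware of corresponding results for $H\neq1/2$. Theorem \ref{Thm:fBm} gives the order of both best constants jointly in $p$ and $H$, and their exact asymptotics as $p\to\infty$. Another consequence concerns heavy-tailed intervals. For processes with stationary increments, the exact tail asymptotics of the supremum over an independent regularly varying interval was obtained in \cite{DZB04}. Corollary \ref{Cor:tail} gives the order of this tail for every regularly varying stopping time.

\medskip
{\it Outline of the paper}: Section 2 fixes the setting and collects the known results that we use. The general theorems are stated in Section 3, and Section 4 deals with the fBm. They are proved in Sections 5 and 6, respectively. The Appendix contains the two finite-dimensional estimates.

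\section{Notation and Preliminaries}

Throughout, $X(t),t\ge0$, is a centered Gaussian process with continuous paths in a separable Banach space, with $X(0)=0$ and $m(t)>0$ for $t>0$. The symbol $\abs{\,\cdot\,}$ stands for the norm of this space and also for the Euclidean norm. Put
$$\XX_t=\{\ell(X(t)):\ \ell\text{ is a linear functional of norm at most }1\}.$$
For real-valued $X$, the set $\XX_t$ may be replaced by $\{X(t)\}$ everywhere below. Let $\HH$ be a closed subspace of $L^2$ which consists of centered Gaussian variables and contains all the $\XX_t$. We work with a complete filtration $(\FF_t)$ and a function $g$ subject to the following assumptions.

\smallskip
{\bf Assumption I:} $X$ is adapted. For all $\xi\in\HH$ and $s\ge0$, the variable $P_s\xi:=\E{\xi|\FF_s}$ belongs to $\HH$, and $\xi-P_s\xi$ is independent of $\FF_s$.

\smallskip
{\bf Assumption II:} $g$ is continuous and nondecreasing on $[0,\infty)$, $g(0)=0$, and $g(t)>0$ for $t>0$.

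\smallskip
The $P_s$ form an increasing family of orthogonal projections in $\HH$. We let $P_\infty$ be the identity and $\FF_\infty$ the underlying $\sigma$-field. Assumption I always holds for the {\it natural filtration}, by which we mean the usual augmentation of the filtration generated by $X$. It also holds for the filtration of a Brownian motion from which $X$ is obtained by Wiener integration. Assumption II holds for $g=m$. Define $\ig(y)=\sup\{t:g(t)\le y\}\in(0,\infty]$ for $y>0$. Then $g(t)\le y$ if and only if $t\le\ig(y)$, and $g(\ig(y))=y$ whenever $\ig(y)<\infty$.

Stopping times are taken to be finite. From now on, $C_p$ and $D_p$ denote the smallest constants, possibly infinite, for which \eqref{eq:BDG} holds for all stopping times. A continuous nondecreasing function $\Phi$ on $[0,\infty)$ with $\Phi(0)=0$ is called {\it moderate of order} $q>0$ if $\Phi(ex)\le e^q\Phi(x)$ for all $x$. The letter $c$ denotes positive universal constants which may change from line to line, and $f\asymp h$ means that $f/h$ is bounded away from zero and infinity. Finally, $\mathcal N$ is a standard normal variable and $\Psi(x)=\pk{\mathcal N>x}$.

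We shall use the following classical facts. For (i) and (vii) see \cite{LT91}, and for (iii) and (v) see \cite{BGL14}. Items (ii), (iv) and (vi) are from \cite{Kwa94}, \cite{Pre73} and \cite{And55,Roy14}, respectively.

\begin{prop}\label{Prop:G}
Let $G$ be a standard Gaussian vector in $\R^d$.
\begin{itemize}
\item[(i)] If $\pk{G\in A}\ge1/2$, then $\pk{\mathrm{dist}(G,A)>x}\le\Psi(x)$ for $x\ge0$.
\item[(ii)] If $f$ is convex and Lipschitz, then $\pk{f(G)\le\E{f(G)}}\ge1/2$.
\item[(iii)] If $f$ is $1$-Lipschitz, then $\Var(f(G))\le1$.
\item[(iv)] Integrating a log-concave function over some of its variables, with respect to a Gaussian measure, gives a log-concave function.
\item[(v)] (De Bruijn's identity.) Let $f\ge0$ be bounded with $\E{f(G)}=1$, and put $f_r(x)=\E{f(\sqrt{1-r^2}\,x+rG)}$. Then
$$\E{f(G)\log f(G)}=\int_0^1\E{\frac{\abs{\nabla f_r(G)}^2}{f_r(G)}}\frac{r\,dr}{1-r^2}.$$
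\item[(vi)] Let $Z$ be a centered Gaussian element of a separable Banach space, and let $A,A'$ be closed symmetric convex sets. Then $\pk{Z+x\in A}\le\pk{Z\in A}$ for all $x$ (Anderson's inequality), and $\pk{Z\in A\cap A'}\ge\pk{Z\in A}\pk{Z\in A'}$ (the correlation inequality).
\item[(vii)] For such $Z$ and $p>0$, $\norm{\,\abs Z\,}_p\asymp\E{\abs Z}$, with constants depending only on $p$.
\end{itemize}
\end{prop}

Next, let $B_H$ be the fBm with index $H\in(0,1)$, whose covariance is $\frac12(t^{2H}+s^{2H}-\abs{t-s}^{2H})$. With $W$ a standard Brownian motion, set
$$
b_H^2=\frac{2H\,\Gamma(3/2-H)}{\Gamma(H+1/2)\Gamma(2-2H)}\asymp H(1-H),\qquad R_H(t)=b_H\int_0^t(t-s)^{H-1/2}dW(s).
$$
The four statements below can be found in \cite{MvN68}, \cite{NVV99}, \cite{BMNZ17} and \cite{LL98}, respectively.

\begin{prop}\label{Prop:B}
(i) $B_H$ can be realized as $B_H(t)=b_H\int_{-\infty}^t\big((t-s)^{H-1/2}-(-s)_+^{H-1/2}\big)dW(s)$.

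(ii) $B_H$ can also be realized as $B_H(t)=\int_0^tk_H(t,s)dW(s)$, where
$$
k_H(1,s)=b_H\,s^{1/2-H}\Big((1-s)^{H-1/2}-(H-\tfrac12)\int_s^1u^{H-3/2}(u-s)^{H-1/2}du\Big).
$$

(iii) $\E{B_H^*(1)}\asymp H^{-1/2}$, uniformly in $H\in(0,1)$.

(iv) There is $\kappa_H\in(0,\infty)$ such that, as $\delta\to0$,
$$-\log\pk{B_H^*(1)\le\delta}\ \sim\ -\log\pk{R_H^*(1)\le\delta}\ \sim\ \kappa_H\delta^{-1/H}.$$
\end{prop}

\section{Main results}

Denote
$$\mu=\inf_{t>0}\frac{m(t)}{g(t)},\qquad M=\sup_{t>0}\frac{m(t)}{g(t)},$$
and
$$
K=\sup_{t>0}\ \sup_{\xi\in\XX_t}\ \frac1{g(t)}\left(\norm\xi_2+\int_0^\infty\norm{P_{\ig(e^{-u}g(t))}\xi}_2\frac{du}{\sqrt u}\right).
$$
Since $\norm\xi_2\le\sqrt{\pi/2}\,m(t)$ for $\xi\in\XX_t$, the condition $K<\infty$ is the same as \eqref{eq:test} when $X$ is real-valued and $M<\infty$.

\begin{theo}\label{Thm:Main}
Under Assumptions I and II, the following are equivalent.
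\begin{itemize}
\item[(a)] $C_p<\infty$ and $D_p<\infty$ for some $p>0$.
\item[(b)] For every $q>0$ there is $C<\infty$ such that, for all moderate $\Phi$ of order $q$ and all stopping times $\tau$,
$$C^{-1}\E{\Phi(g(\tau))}\le\E{\Phi(X^*(\tau))}\le C\,\E{\Phi(g(\tau))}.$$
\item[(c)] $\mu>0$, $M<\infty$ and $K<\infty$.
\end{itemize}
The constant in (b) depends only on $q$ and on upper bounds for $1/\mu$, $M$ and $K$.
\end{theo}

The growth of $C_p$ is governed by a deterministic variational problem. Define
\begin{equation}\label{eq:Lam}
J_t(h)=\sup_{0<s\le t}g(s)\exp\Big(\tfrac12\norm{h-P_sh}_2^2\Big),\qquad
\Lambda=\sup_{t>0}\ \sup_{\xi\in\XX_t}\ \sup_{h\in\HH}\ \frac{\E{\xi h}}{J_t(h)} .
\end{equation}

\begin{theo}\label{Thm:Const}
Under Assumptions I and II we have $K/9\le\Lambda\le4K$. Moreover:
\begin{itemize}
\item[(i)] For each $p>0$, $C_p<\infty$ if and only if $M+K<\infty$.
\item[(ii)] For $p\ge1$, $C_p\asymp M+\sqrt p\,K$, with universal constants.
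\item[(iii)] If $M<\infty$, then $\lim_{p\to\infty}C_p/\sqrt p=\Lambda$.
\end{itemize}
\end{theo}

\begin{remark}
The proof of the lower inequality uses only $\mu>0$ and $K<\infty$. We do not claim that $K<\infty$ is necessary for the lower inequality taken alone.
\end{remark}

For two familiar classes of processes the criterion takes a simple form.

\begin{cor}\label{Cor:class}
Let $X$ be real-valued, with its natural filtration.
\begin{itemize}
\item[(i)] If $X$ is self-similar with index $H>0$ and $g(t)=t^H$, then statement (b) of Theorem \ref{Thm:Main} holds if and only if
\begin{equation}\label{eq:ss}
\int_0^1\frac{\norm{P_sX(1)}_2}{s\sqrt{\log(1/s)}}\,ds<\infty .
\end{equation}
If the integral diverges, then $C_p=\infty$ for all $p>0$.
\item[(ii)] If $X$ has stationary increments and $\sigma^2(t)=\Var(X(t))$ is concave, then (b) holds for $g=m$, with a constant depending only on $q$.
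\end{itemize}
\end{cor}

Part (ii) contains the fBm with $H\le1/2$, and hence the inequality of \cite{Yas19}. It requires no regular variation of $\sigma$, and $\sigma$ may be bounded.

\begin{cor}\label{Cor:tail}
Suppose that (c) of Theorem \ref{Thm:Main} holds. If $\tau$ is a stopping time such that $\pk{g(\tau)>u}$ is regularly varying at infinity, then
$$\pk{\sup_{t\in[0,\tau]}\abs{X(t)}>u}\asymp\pk{g(\tau)>u},\qquad u\to\infty.$$
\end{cor}

The following example shows that self-similarity and a trivial initial $\sigma$-field are not enough for \eqref{eq:BDG}.

\begin{example}
Let $H>0$ and $\beta>1/2$. In the filtration of $W$, consider
$$X(t)=t^H\int_0^t\frac{dW(s)}{\sqrt s\,(1+\log(t/s))^{\beta}},\qquad t>0.$$
The process $e^{-Hu}X(e^u)$ is stationary, and its increments over lag $u$ have variance $O(u)$. Hence $X$ is self-similar and has a continuous version with $X(0)=0$. Further,
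$$\norm{P_{te^{-u}}X(t)}_2^2=t^{2H}(1+u)^{1-2\beta}/(2\beta-1).$$
Thus, with $g(t)=t^H$, both BDG inequalities hold if $\beta>1$, whereas $C_p=\infty$ for every $p$ if $\beta\le1$.
\end{example}

\section{Best constants for fractional Brownian motion}

In this section $X=B_H$, the filtration is the natural one, and $g(t)=t^H$. We write $C_p(H)$, $D_p(H)$ and $\Lambda_H$ for the quantities in \eqref{eq:BDG} and \eqref{eq:Lam}. The finiteness of $C_p(H)$ and $D_p(H)$ is the content of \cite{NV99,Yas19}. The next theorem, proved in Section \ref{Sec:fBm}, determines their size.

\begin{theo}\label{Thm:fBm}
Uniformly in $H\in(0,1)$ and $p\ge1$,
$$
C_p(H)\asymp\frac1{\sqrt H}+\sqrt{\frac p{1-H}},\qquad D_p(H)\asymp p^H\sqrt{\frac H{1-H}}.
$$
For each fixed $H$, as $p\to\infty$,
$$
C_p(H)\sim\Lambda_H\sqrt p,\qquad D_p(H)\sim\Big(\frac{Hp}{\kappa_H}\Big)^H,
$$
where $\Lambda_H\asymp(1-H)^{-1/2}$ and $\kappa_H$ is the small ball constant of Proposition \ref{Prop:B}.
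\end{theo}

\begin{remark}
The two constants grow at the same rate in $p$ only for $H=1/2$. In that case the results of \cite{Dav76,CK91} and Doob's inequality give $C_p\sim2\sqrt p$. Accordingly, the ratio in \eqref{eq:Lam} tends to $2$ for $t=1$, $\xi=W(1)$ and $h=\int_\vn^1s^{-1/2}dW(s)$ as $\vn\to0$. Since $\kappa_{1/2}=\pi^2/8$, we also have $D_p(1/2)\sim2\sqrt p/\pi$.
\end{remark}

\section{Proof of main results}

We first compare $K$ with $\Lambda$ and bound $C_p$ from below. Then we prove two distribution function inequalities, from which the results of Section 3 follow.

\begin{lem}\label{Lem:KL}
We have $K/9\le\Lambda\le4K$.
\end{lem}

\proofof{Lemma \ref{Lem:KL}} Fix $t>0$ and $\xi\in\XX_t$. For $u>0$ put $T_u=P_{\ig(e^{-u}g(t))}$ and $v(u)=\norm{T_u\xi}_2$. The function $v$ is nonincreasing.

Suppose that $K<\infty$, so that $v(u)\to0$ as $u\to\infty$. Given $h\in\HH$, write $J_t(h)=e^bg(t)$ with $b\ge0$. Then $\norm{h-T_uh}_2^2\le2(b+u)\le2(1+b)u$ for $u\ge1$. Decomposing $\xi=(\xi-T_1\xi)+\sum_{i\ge0}(T_{2^i}-T_{2^{i+1}})\xi$, we get
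$$\E{\xi h}\le\sqrt{2(1+b)}\Big(\norm\xi_2+\sum_{i\ge0}2^{(i+1)/2}v(2^i)\Big).$$
Since $2^{i/2}v(2^i)\le2\int_{2^{i-1}}^{2^i}v(u)u^{-1/2}du$, the right-hand side is at most $4\sqrt{1+b}\,Kg(t)\le4KJ_t(h)$.

Conversely, fix $n$ and put $\xi_i=(T_{2^i}-T_{2^{i+1}})\xi$ for $0\le i<n$, and $\xi_n=T_{2^n}\xi$. Let $h=\sum_{i=0}^n2^{i/2}\xi_i/\norm{\xi_i}_2$, where terms with $\xi_i=0$ are omitted. If $0<s\le t$ and $u>\log(g(t)/g(s))$, then
$$\norm{h-P_sh}_2^2\le\norm{h-T_uh}_2^2\le\sum_{i\ge0:\,2^i<u}2^i\le2u.$$
Hence $J_t(h)\le g(t)$, and
$$\int_1^{2^{n+1}}\frac{v(u)}{\sqrt u}\,du\le\sum_{i=0}^n2^{i/2}\sum_{l=i}^n\norm{\xi_l}_2\le4\,\E{\xi h}\le4\Lambda g(t).$$
The choice $h=\xi/\norm\xi_2$ gives $\norm\xi_2\le\sqrt e\,\Lambda g(t)$, and the integral over $(0,1)$ is at most $2\norm\xi_2$. Therefore $K\le(3\sqrt e+4)\Lambda\le9\Lambda$. \QED

For $\theta\in(0,1)$ let $c_\theta\in(0,1)$ be such that $\Psi(x)\ge c_\theta e^{-x^2/(2\theta)}$ for all $x\ge0$.

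\begin{lem}\label{Lem:nec}
Let $p,\eta,\lambda>0$ and $\theta\in(0,1)$ satisfy $\lambda^2=\theta\big(p-\eta^{-1}\log(2/c_\theta)\big)$. Then $C_p\ge e^{-\eta}\lambda\Lambda$.
\end{lem}

\proofof{Lemma \ref{Lem:nec}} Fix $t>0$, $\xi\in\XX_t$ and $h\in\HH$ with $\E{\xi h}>0$, and write $J_t(h)=e^bg(t)$. Choose $N$ with $\norm h_2^2\le2\eta N$. Put $s_0=t$ and $s_i=\ig(e^{-\eta i}g(t))$ for $1\le i<N$. Let $Q_i=P_{s_i}$ for $i<N$ and $Q_N=0$. For $1\le i\le N$ define
$$\xi_i=(Q_{i-1}-Q_i)\xi,\qquad h_i=(Q_{i-1}-Q_i)h,\qquad A_i=\{\xi_i\ge\lambda\norm{\xi_i}_2\norm{h_i}_2\}.$$
The events $A_i$ are independent, and $A_i\in\FF_{s_{i-1}}$. Since $\sum_{l\le i}\norm{h_l}_2^2\le2(b+\eta i)$,
\begin{equation}\label{eq:Ai}
\prod_{l\le i}\pk{A_l}^{-1}\le c_\theta^{-i}e^{\lambda^2(b+\eta i)/\theta}\le2^{-i}e^{p(b+\eta i)}.
\end{equation}
Inspect $A_N,A_{N-1},\dots,A_1$ in this order, which is the order in which they are revealed. Set $\tau=s_{i-1}$ if $A_i$ is the first one that fails, and $\tau=t$ if none fails. This is a stopping time. On $A=\bigcap_iA_i$,
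$$X^*(\tau)\ge\xi=\sum_i\xi_i\ge\lambda\sum_i\norm{\xi_i}_2\norm{h_i}_2\ge\lambda\E{\xi h}.$$
On the other hand, $\{\tau=s_{i-1}\}\subset\bigcap_{l>i}A_l$, so \eqref{eq:Ai} yields
$$\E{g(\tau)^p}\le\pk A\sum_{i=1}^Ne^{-p\eta(i-1)}g(t)^p\,2^{-i}e^{p(b+\eta i)}\le\pk A\,\big(e^\eta J_t(h)\big)^p.$$
Thus $C_p\ge e^{-\eta}\lambda\E{\xi h}/J_t(h)$, and the claim follows. \QED

The next two lemmas use a common discretization. On $\R^d=\R^{d_1}\times\dots\times\R^{d_N}$, let $\Pi_i$ be the orthogonal projection onto the first $i$ blocks, with $\Pi_0=0$ and $\Pi_i=\Pi_N$ for $i>N$. Put
\begin{equation}\label{eq:br}
[x]=\max_{1\le i\le N}\frac{\abs{\Pi_ix}}{\sqrt{2i}} .
\end{equation}
Fix a stopping time $\tau$, numbers $y,\eta>0$ and an integer $N\ge1$. For $0\le i<N$ set
$$s_i=\ig(e^{-\eta i}y),\quad Q_i=P_{s_i},\quad\GG_i=\FF_{s_i},\quad E_i=\{\tau>s_i\}=\{g(\tau)>e^{-\eta i}y\}.$$
Let $s_N=0$, $Q_N=0$ and $E_N=\Omega$, and let $\GG_N$ be trivial. Then $E_i\in\GG_i$ and $E_0\subset\dots\subset E_N$.

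Take finitely many variables $\xi_j\in\XX_{t_j}$ with $0<t_j\le s_0$. For $1\le i\le N$, let the entries of the vector $G_i$ form an orthonormal basis of the span of the variables $(Q_{i-1}-Q_i)\xi_j$. Empty blocks are allowed. Then $G=(G_1,\dots,G_N)$ is a standard Gaussian vector, and $\xi_j=\langle a_j,G\rangle$ for deterministic vectors $a_j$. By Assumption I,
\begin{equation}\label{eq:ind}
(G_1,\dots,G_i)\text{ is independent of }\GG_i,\qquad(G_{i+1},\dots,G_N)\text{ is }\GG_i\text{-measurable}.
\end{equation}
The seminorm $F(x)=\max_j\abs{\langle a_j,x\rangle}$ satisfies
\begin{equation}\label{eq:F}
F(x)\le e^\eta\eta^{-1/2}\Lambda y\,[x].
\end{equation}
Indeed, let $[x]\le\sqrt\eta$ and $h=\pm\langle x,G\rangle\in\HH$. If $s_i<s\le s_{i-1}$, then $g(s)\le e^{-\eta(i-1)}y$ and $\norm{h-P_sh}_2^2\le\abs{\Pi_ix}^2\le2\eta i$. Hence $J_{t_j}(h)\le e^\eta y$, and $\pm\langle a_j,x\rangle=\E{\xi_jh}\le e^\eta\Lambda y$.

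\begin{lem}\label{Lem:up}
Let $M+\Lambda<\infty$, $q,\eta>0$ and $\theta\in(0,1)$. Put
$$\lambda=\Big(\frac q\theta+\frac1{\theta\eta}\log\frac2{\sqrt{1-\theta}}\Big)^{1/2},\qquad L=M+e^\eta\lambda\Lambda.$$
Then, for every stopping time $\tau$ and every $y>0$,
\begin{equation}\label{eq:up}
\pk{X^*(\tau)>Ly}\le\sum_{i\ge0}2^{-i}e^{-q\eta i}\,\pk{g(\tau)>e^{-\eta i}y}.
\end{equation}
\end{lem}

\proofof{Lemma \ref{Lem:up}} In the above discretization, $\E{F(G)}\le m(\max_jt_j)\le My$. Let $z=z(G)$ be given by Lemma \ref{Lem:A1}, and put $S_i=\{\abs{\Pi_iz}^2>2\eta\lambda^2i\}$. By \eqref{eq:ind} and Markov's inequality,
$$\pk{S_i\cap E_i}\le(1-\theta)^{-i/2}e^{-\theta\eta\lambda^2i}\,\pk{E_i}=2^{-i}e^{-q\eta i}\,\pk{E_i},\qquad1\le i\le N.$$
Consider an outcome outside $E_0\cup\bigcup_{i=1}^N(S_i\cap E_i)$, and let $k\ge1$ be the smallest index for which it belongs to $E_k$. The outcome is then outside $S_i$ for all $i\ge k$. Hence $z'=z-\Pi_{k-1}z$ satisfies $[z']\le\sqrt\eta\,\lambda$. If $t_j\le\tau$, then $t_j\le s_{k-1}$, and so $\Pi_{k-1}a_j=0$ because $X$ is adapted. For such $j$, \eqref{eq:F} gives
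$$\abs{\xi_j}=\abs{\langle a_j,G-z\rangle+\langle a_j,z'\rangle}\le\E{F(G)}+F(z')\le Ly.$$
Consequently,
$$\pk{\exists j:\ t_j\le\tau,\ \abs{\xi_j}>Ly}\le\sum_{i=0}^N2^{-i}e^{-q\eta i}\,\pk{E_i},$$
and the right-hand side also bounds the probability of the union of this event with $E_0$. Let $N\to\infty$. Then let the finite family increase to the family of all $\ell(X(t))$, with $t\le s_0$ a positive rational and $\ell$ in a countable norming set. Since $\tau\le s_0$ outside $E_0$, the continuity of the paths yields \eqref{eq:up}. \QED

\begin{lem}\label{Lem:low}
Let $\mu>0$, $\Lambda<\infty$ and $a>0$. There is $\delta>0$, depending only on $a$ and on upper bounds for $1/\mu$ and $\Lambda$, such that for every stopping time $\tau$ and every $y>0$,
\begin{equation}\label{eq:low}
\pk{g(\tau)>y}\le\pk{X^*(\tau)>\delta y}+\sum_{i\ge1}e^{-ai}\,\pk{g(\tau)>e^{-i}y}.
\end{equation}
\end{lem}

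\proofof{Lemma \ref{Lem:low}} Choose $\vn\in(0,1]$ with $3e\Lambda\vn^{1/4}\le\mu/4$, and then $\delta$ with $7e^{2a/\vn}\delta<\mu/4$. We use the discretization with $\eta=1$. If $s_0=\infty$, there is nothing to prove. Otherwise $m(s_0)\ge\mu y$, and we select the $\xi_j$ so that $\E{F(G)}\ge\mu y/2$.

Define functions $V_0,\dots,V_N$ on $\R^d$, where $V_i$ depends only on $x_{i+1},\dots,x_N$, by
$$V_0=1_{\{F\le\delta y\}},\qquad V_i(x_{i+1},\dots,x_N)=\big(\E{V_{i-1}(G_i,x_{i+1},\dots,x_N)}-e^{-ai}\big)_+ .$$
For $w>0$ the map $v\mapsto\log(e^v-w)$ is increasing and concave on $(\log w,\infty)$. Together with Proposition \ref{Prop:G}(iv), this shows that every $V_i$ is log-concave.

We claim that the constant $V_N$ is zero. Suppose not. The sets $A_i=\bigcap_{l\ge i}\{V_l>0\}$ are convex and increasing in $i$, the set $A_i$ does not depend on the first $i$ blocks, and $A_N=\R^d$. Evaluating everything at $G$, we have
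$$\E{V_{i-1}1_{A_{i-1}}}=\E{V_{i-1}1_{A_i}}=\E{V_i1_{A_i}}+e^{-ai}\pk{G\in A_i}.$$
Summation gives $\pk{G\in A_0}=V_N+\sum_{i=1}^Ne^{-ai}\pk{G\in A_i}$. In particular, $\pk{G\in A_0}>0$ and $\pk{G\in A_i}\le e^{ai}\pk{G\in A_0}$. Since $F\le\delta y$ on $A_0$, Lemma \ref{Lem:A2} and \eqref{eq:F} imply
$$\E{F(G)}\le7e^{2a/\vn}\delta y+3e\Lambda y\,\vn^{1/4}<\mu y/2,$$
a contradiction. Thus $V_N=0$.

By \eqref{eq:ind},
$$\E{V_{i-1}(G)1_{E_{i-1}}}\le\E{V_{i-1}(G)1_{E_i}}\le\E{V_i(G)1_{E_i}}+e^{-ai}\pk{E_i}.$$
Hence $\pk{E_0,\ F(G)\le\delta y}\le\sum_{i=1}^Ne^{-ai}\pk{E_i}$. On $E_0$ we have $F(G)\le X^*(\tau)$, so letting $N\to\infty$ completes the proof. \QED

\proofof{Theorem \ref{Thm:Const}} The first assertion is Lemma \ref{Lem:KL}. Integrating \eqref{eq:up}, with $q=p$, against $py^{p-1}dy$ gives
\begin{equation}\label{eq:Cp}
C_p\le2^{1/p}(M+e^\eta\lambda\Lambda),
\end{equation}
with $\lambda$ as in Lemma \ref{Lem:up}. Conversely, if $C_p<\infty$, then deterministic times and Proposition \ref{Prop:G}(vii) give $M<\infty$, while Lemma \ref{Lem:nec} with a large $\eta$ gives $\Lambda<\infty$. This proves (i).

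Let $p\ge1$. For $\eta=1$ and $\theta=3/4$ we have $\lambda^2\le4p$ in \eqref{eq:Cp}. Deterministic times give $C_p\ge M$. Lemma \ref{Lem:nec} with $\theta=1/2$ and $\eta=2\log(2/c_{1/2})$ gives $C_p\ge c\sqrt p\,\Lambda$. This proves (ii).

Finally, for fixed $\eta$ and $\theta$, the same two bounds show that all limit points of $C_p/\sqrt p$ lie between $e^{-\eta}\theta^{1/2}\Lambda$ and $e^\eta\theta^{-1/2}\Lambda$. Letting $\eta\to0$ and $\theta\to1$ proves (iii). \QED

\proofof{Theorem \ref{Thm:Main}} Clearly (b) implies (a). If (a) holds, then $M+K<\infty$ by Theorem \ref{Thm:Const}, and $\mu>0$ follows by taking deterministic times and using Proposition \ref{Prop:G}(vii).

Assume (c), and let $\Phi$ be moderate of order $q$. By monotone convergence we may suppose that $\tau$ is bounded. Integrate \eqref{eq:up} with $\eta=1$ and $\theta=3/4$, and \eqref{eq:low} with $a=q+\log3$, against $d\Phi(y)$. Since $\Phi(e^ix)\le e^{qi}\Phi(x)$, we obtain
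\begin{align*}
\E{\Phi(X^*(\tau)/L)}&\le2\,\E{\Phi(g(\tau))},\\
\E{\Phi(g(\tau))}&\le\E{\Phi(X^*(\tau)/\delta)}+\tfrac12\E{\Phi(g(\tau))}.
\end{align*}
As $\E{\Phi(g(\tau))}$ is finite and $\Phi$ is moderate, (b) follows. \QED

\proofof{Corollary \ref{Cor:class}} (i) By self-similarity, $\mu=M=m(1)$ and
\begin{equation}\label{eq:Kss}
K=\norm{X(1)}_2+\int_0^\infty\norm{P_{e^{-u/H}}X(1)}_2\frac{du}{\sqrt u}.
\end{equation}
The substitution $s=e^{-u/H}$ shows that $K<\infty$ is equivalent to \eqref{eq:ss}.

(ii) Let $s<t$, and let $\Delta_1,\dots,\Delta_n$ be the increments of $X$ over a partition of $[0,s]$. By concavity, increments over non-overlapping intervals have nonpositive covariance. Moreover $\sigma^2$ is nondecreasing, and hence so is $r\mapsto\Cov(X(r),X(t))$ on $[0,t]$. Therefore
$$0\le\Cov(\Delta_i,X(t))\le\Cov(\Delta_i,X(s))=:w_i,\qquad\sum_iw_i=\sigma^2(s).$$
For $h=\sum_ix_i\Delta_i$ we have
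$$\norm h_2^2=\sum_iw_ix_i^2-\sum_{i<j}\Cov(\Delta_i,\Delta_j)(x_i-x_j)^2\ge\sum_iw_ix_i^2.$$
It follows that $\E{X(t)h}\le\sum_iw_i\abs{x_i}\le\sigma(s)\norm h_2$. Since $\sigma$ is continuous, this gives
$$\norm{P_sX(t)}_2\le\sigma(s)\le\sqrt{\pi/2}\,m(s).$$
Thus for $g=m$ we have $\mu=M=1$ and $K\le\sqrt{\pi/2}\,(1+\sqrt\pi)<4$. \QED

\proofof{Corollary \ref{Cor:tail}} Let $T(y)=\pk{g(\tau)>y}$ have index $-\alpha$. By Potter's bounds (Theorem 1.5.6 in \cite{BGT89}) and $T\le1$, there is $C$ such that $T(e^{-i}y)\le Ce^{(\alpha+1)i}T(y)$ for all $y\ge1$ and $i\ge0$. Then \eqref{eq:up} with $\eta=1$ and $q=\alpha+1$ gives $\pk{X^*(\tau)>Ly}\le2CT(y)$. For $a$ large enough, \eqref{eq:low} gives $\pk{X^*(\tau)>\delta y}\ge T(y)/2$. The regular variation of $T$ now yields the claim. \QED

\section{Proof of Theorem \ref{Thm:fBm}}\label{Sec:fBm}

We write $B=B_H$ and begin with three lemmas.

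\begin{lem}\label{Lem:Kfbm}
Uniformly in $H$, we have $K\asymp(1-H)^{-1/2}$.
\end{lem}

\proofof{Lemma \ref{Lem:Kfbm}} Put $v(s)=\norm{P_sB(1)}_2\le1$. By Proposition \ref{Prop:B}(ii), $v(s)^2\le\int_0^sk_H(1,r)^2dr$.

If $H\ge1/2$, the bracket in $k_H(1,s)$ is a difference of two numbers in $[0,1]$. Hence $v(s)^2\le b_H^2s^{2-2H}/(2-2H)\le cs^{2-2H}$. Also $v(s)\ge s^{-H}\Cov(B(s),B(1))\ge s^{1-H}/2$. By \eqref{eq:Kss}, $K\asymp(1-H)^{-1/2}$.

If $H<1/2$, then
$$(\tfrac12-H)\int_s^\infty u^{H-3/2}(u-s)^{H-1/2}du=\frac{\Gamma(2-2H)\Gamma(H+1/2)}{2\Gamma(3/2-H)}\,s^{2H-1}.$$
Thus $\abs{k_H(1,s)}\le cb_Hs^{H-1/2}$ for $s\le1/2$, and $v(s)\le cs^H$ for all $s\le1$. By \eqref{eq:Kss}, $K\asymp1$. \QED

For $\delta>0$ and $T>1$ denote
$$\pi_\delta(T)=\pk{\abs{B(t)}\le\delta t^H\text{ for all }t\in[1,T]}.$$
Part (i) of the next lemma is the usual good-$\lambda$ argument. Part (ii) uses the analogue of the square-root boundaries which are extremal in \cite{Dav76}.

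\begin{lem}\label{Lem:D}
(i) If $\rho>1$ and $\beta:=\pk{R_H^*(\rho-1)\le\delta}\le\frac12\rho^{-pH}$, then $D_p(H)\le2^{1/p}\rho^H/\delta$.

(ii) If $\limsup_{T\to\infty}T^{pH}\pi_\delta(T)=\infty$, then $D_p(H)\ge1/\delta$.
\end{lem}

\proofof{Lemma \ref{Lem:D}} (i) By Proposition \ref{Prop:B}(i), $B(s+\cdot)$ is the sum of a process determined by the Brownian past up to time $s$ and a copy of $R_H$ independent of that past. Anderson's inequality and scaling give $\pk{B^*(\rho s)\le\delta s^H\,|\,\FF_s}\le\beta$. Hence
$$\pk{\tau>\rho s}\le\pk{B^*(\tau)>\delta s^H}+\beta\,\pk{\tau>s}.$$
For bounded $\tau$, integration against $d(s^{pH})$ yields $(\rho^{-pH}-\beta)\E{\tau^{pH}}\le\delta^{-p}\E{B^*(\tau)^p}$, which implies the claim.

(ii) The stopping time $\tau=T\wedge\inf\{t\ge1:\abs{B(t)}>\delta t^H\}$ satisfies
$$\E{B^*(\tau)^p}\le\E{B^*(1)^p}+\delta^p\E{\tau^{pH}},\qquad\E{\tau^{pH}}\ge T^{pH}\pi_\delta(T).$$
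It remains to let $T\to\infty$. \QED

\begin{lem}\label{Lem:chain}
There is a universal $c$ such that, for all $H\in(0,1)$ and $p\ge1$, the condition of Lemma \ref{Lem:D}(ii) holds for some $\delta\le cp^{-H}\sqrt{(1-H)/H}$.
\end{lem}

\proofof{Lemma \ref{Lem:chain}} Put $\widetilde B(t)=B(t)-tB(1)$, $\rho=2^{1/H}$ and $Y_j=2^{-j}B(\rho^j)$. The sequence $(Y_j)$ is stationary. We first show that, for a suitable $w=c\sqrt{(1-H)/H}$,
\begin{equation}\label{eq:w}
\E{\widetilde B^*(1)}\le w/2,\qquad\sup_{t\in[0,1]}\norm{\widetilde B(t)}_2\le w,\qquad\norm{Y_1-Y_0}_2\le w.
\end{equation}
For $H\le1/2$ the first bound follows from Proposition \ref{Prop:B}(iii). For $H>1/2$, note that $\Var(\widetilde B(1/2))=4^{-H}-1/4\le1-H$. Successive linear interpolation at dyadic points then gives
$$\E{\widetilde B^*(1)}\le\sqrt{1-H}\sum_{l\ge0}2^{-l/2}\sqrt{2\log2^{l+1}}\le c\sqrt{1-H}.$$
The second bound follows from the first. For the third, write
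$$Y_0-Y_1=\big(B(1)-B(\rho)/\rho\big)-(1-2/\rho)Y_1.$$
The first term has the law of $2\widetilde B(1/\rho)$, and $0\le1-2/\rho\le\min(1,(1-H)/H)$. Enlarging $c$, we get \eqref{eq:w}.

Let $n\in(p/2,p]$ be a power of $2$, let $a\ge1$, and put $\vn=awn^{-H}$. We shall use that $\phi(x):=-\log\pk{\abs{\mathcal N}\le x}\le cx^{-1/3}$ for all $x>0$.

The inequality $\widetilde B^*(1)\le2\vn$ holds under the following conditions:
\begin{itemize}
\item on each dyadic subinterval of $[0,1]$ of length $1/n$, $B$ stays within $\vn$ of its chord;
\item on each dyadic subinterval of length $2^i/n$, $i\ge1$, $B$ is within $2^{-i}\vn$ of its chord at the midpoint.
\end{itemize}
By \eqref{eq:w} and scaling, each condition of the first type has probability at least $1-1/(2a)$. Each midpoint deviation of the second type has standard deviation at most $2^iwn^{-H}$. The correlation inequality therefore gives
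\begin{equation}\label{eq:c1}
-\log\pk{\widetilde B^*(1)\le2\vn}\le\frac na+n\sum_{i\ge1}2^{-i}\phi(a4^{-i})\le cna^{-1/3}.
\end{equation}
Similarly, let $J$ be a power of $2$. We have $\max_{0\le j\le J}\abs{Y_j}\le3\vn$ if $\abs{Y_0}\le\vn$ and $\abs{Y_{(l+1)2^i}-Y_{l2^i}}\le2^{-i}\vn$ for all $i,l\ge0$ with $(l+1)2^i\le J$. These increments have standard deviation at most $2^iw$, so
\begin{equation}\label{eq:c2}
-\log\pk{\max_{0\le j\le J}\abs{Y_j}\le3\vn}\le\phi(\vn)+J\sum_{i\ge0}2^{-i}\phi(a4^{-i}/n)\le\phi(\vn)+cJna^{-1/3}.
\end{equation}
Suppose that the event in \eqref{eq:c2} occurs, and that for each $1\le j\le J$ the event in \eqref{eq:c1} occurs for the fBm $2^{-j}B(\rho^j\,\cdot)$. Then $\abs{B(t)}\le5\vn2^j\le10\vn t^H$ on $[\rho^{j-1},\rho^j]$. One more use of the correlation inequality gives
$$(\rho^J)^{pH}\pi_{10\vn}(\rho^J)\ge\exp\big(Jp\log2-\phi(\vn)-cJpa^{-1/3}\big).$$
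For a large universal $a$, this tends to infinity with $J$. Hence $\delta=10\vn$ has the required properties. \QED

\proofof{Theorem \ref{Thm:fBm}} The claims about $C_p(H)$ and $\Lambda_H$ follow from Theorem \ref{Thm:Const}, Proposition \ref{Prop:B}(iii) and Lemma \ref{Lem:Kfbm}. The uniform lower bound for $D_p(H)$ follows from Lemmas \ref{Lem:D} and \ref{Lem:chain}.

For the uniform upper bound, take $\rho=2^{1/H}$, $n=\lceil2p\rho\rceil$ and $\Delta=(\rho-1)/n\ge1/(6p)$. Define $x$ by $\pk{\abs{\mathcal N}>x}=1/\rho$, so that $x\asymp H^{-1/2}$. Given $W$ up to time $(k-1)\Delta$, the variable $R_H(k\Delta)$ is normal with standard deviation $b_H\Delta^H/\sqrt{2H}$. Thus, for $\delta=xb_H\Delta^H/\sqrt{2H}$,
$$\pk{R_H^*(\rho-1)\le\delta}\le(1-1/\rho)^n\le e^{-2p}\le\tfrac12\rho^{-pH}.$$
Lemma \ref{Lem:D}(i) gives $D_p(H)\le4/\delta\le cp^H\sqrt{H/(1-H)}$.

It remains to find the asymptotics of $D_p(H)$. Fix $H$, $\rho>1$ and $\vn\in(0,1)$. For $\gamma>0$ put
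$$\delta_p(\gamma)=\Big(\frac{\kappa_H(\rho-1)}{\gamma pH\log\rho}\Big)^H.$$
By scaling and Proposition \ref{Prop:B}(iv), both $\pk{R_H^*(\rho-1)\le\delta_p(\gamma)}$ and $\pk{B^*(\rho-1)\le\delta_p(\gamma)}$ equal $\rho^{-(\gamma+o(1))pH}$ as $p\to\infty$. Lemma \ref{Lem:D}(i) then gives $D_p(H)\le2^{1/p}\rho^H/\delta_p(1+\vn)$ for large $p$.

Next let $\delta=\delta_p(1-\vn)$. By the correlation inequality, self-similarity and the stationarity of increments,
$$\pi_{(1+\vn)\delta}(\rho^k)\ge\Big(\pk{\abs{B(1)}\le\vn\delta}\,\pk{B^*(\rho-1)\le\delta}\Big)^k,\qquad k\ge1.$$
The first factor decays only polynomially in $p$, so the product in brackets exceeds $\rho^{-pH}$ for large $p$. By Lemma \ref{Lem:D}(ii), $D_p(H)\ge1/((1+\vn)\delta)$. Letting $p\to\infty$, and then $\vn\to0$ and $\rho\to1$, we conclude that $D_p(H)\sim(Hp/\kappa_H)^H$. \QED

\section{Appendix}

Here $G=(G_1,\dots,G_N)$ is a standard Gaussian vector in $\R^d=\R^{d_1}\times\dots\times\R^{d_N}$, and $F$ is a seminorm on $\R^d$. The notation $\Pi_i$ and $[x]$ is that of \eqref{eq:br}.

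\begin{lem}\label{Lem:A1}
There is a Borel map $z:\R^d\to\R^d$ such that $F(x-z(x))\le\E{F(G)}$ for all $x$ and, for all $\theta\in(0,1)$ and $1\le i\le N$,
$$\E{\exp\big(\tfrac\theta2\abs{\Pi_iz(G)}^2\big)\,\Big|\,G_{i+1},\dots,G_N}\le(1-\theta)^{-i/2}.$$
\end{lem}

\proofof{Lemma \ref{Lem:A1}} The functions
$$F_i(x_i,\dots,x_N)=\E{F(G_1,\dots,G_{i-1},x_i,\dots,x_N)}$$
are convex and Lipschitz, with $F_1=F$ and $F_{N+1}=\E{F(G)}$. For $x'=(x_{i+1},\dots,x_N)$ consider the closed convex set
$$A_i(x')=\{v\in\R^{d_i}:F_i(v,x')\le F_{i+1}(x')\}.$$
By Proposition \ref{Prop:G}(ii), its Gaussian measure is at least $1/2$.

For $i=N,\dots,1$ in turn, let $\tilde x_i$ be the point of $A_i(\tilde x_{i+1},\dots,\tilde x_N)$ nearest to $x_i$, and put $z(x)=x-\tilde x$. The nearest point to $x_i$ in $A_i(x')$ is the limit, as $k\to\infty$, of the minimizer of $\abs{v-x_i}^2+k(F_i(v,x')-F_{i+1}(x'))_+$. This minimizer is continuous in $(x_i,x')$, so $z$ is Borel. By construction,
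$$F(\tilde x)\le F_2(\tilde x_2,\dots,\tilde x_N)\le\dots\le F_{N+1}=\E{F(G)}.$$
The block $z_l(G)$ depends only on $G_l,\dots,G_N$. By Proposition \ref{Prop:G}(i), given $G_{l+1},\dots,G_N$, its length is stochastically dominated by $\abs{\mathcal N}$. Since $\E{e^{\theta\mathcal N^2/2}}=(1-\theta)^{-1/2}$, integrating successively over $G_1,\dots,G_i$ proves the claim. \QED

\begin{lem}\label{Lem:A2}
Let $a,\delta,\lambda>0$, and suppose that $F(x)\le\lambda[x]$ for all $x$. Let $A\subset\{F\le\delta\}$ be a convex Borel set with $\pk{G\in A}>0$. Suppose that, for each $1\le i\le N$, $A$ is contained in a Borel set $A_i$ which does not depend on the first $i$ blocks and satisfies $\pk{G\in A_i}\le e^{ai}\pk{G\in A}$. Then, for all $\vn\in(0,1]$,
$$\E{F(G)}\le7e^{2a/\vn}\delta+3\lambda\vn^{1/4}.$$
\end{lem}

\proofof{Lemma \ref{Lem:A2}} Let $U$ have the law of $G$ conditioned on $A$, and let $Z$ be an independent standard Gaussian vector. For $r\in(0,1)$ put $\bar r=\sqrt{1-r^2}$ and
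$$U_r=\bar rU+rZ,\qquad Z_r=\bar rZ-rU,\qquad\zeta_r=\E{Z_r\,|\,U_r}.$$
Then $U=\bar rU_r-rZ_r$. Let $f=1_A/\pk{G\in A}$, and let $f_r$ be as in Proposition \ref{Prop:G}(v). The pair $(U_r,Z_r)$ has density $(x,v)\mapsto f(\bar rx-rv)$ with respect to the standard Gaussian measure. Hence $U_r$ has density $f_r$, and differentiation of the Gaussian kernel gives
\begin{equation}\label{eq:zeta}
\zeta_r=-\frac r{\bar r}\,\nabla\log f_r(U_r).
\end{equation}
We establish three properties of $\zeta_r$.

First, $r(Z_r-\zeta_r)=\E{U|U_r}-U$ and $F(U)\le\delta$. Since $\bar rZ=Z_r+rU$, it follows that
\begin{equation}\label{eq:p1}
F(Z-\zeta_r/\bar r)\le\frac{3\delta}{r\bar r}.
\end{equation}

Second, $\log f_r$ is concave by Proposition \ref{Prop:G}(iv). The function $\log f_r(x)+\bar r^2\abs x^2/(2r^2)$ is the logarithm of a Laplace transform, and so is convex. Thus the Hessian of $\log f_r$ has operator norm at most $\bar r^2/r^2$. By \eqref{eq:zeta}, for each fixed value of $U$, the vector $\zeta_r/\bar r$ is a $1$-Lipschitz function of $Z$.

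Third, we show that
\begin{equation}\label{eq:p3}
\int_0^1\E{\abs{\Pi_i\zeta_r}^2}\frac{dr}r\le ai,\qquad i\ge1.
\end{equation}
It suffices to consider $i\le N$. In view of \eqref{eq:zeta}, de Bruijn's identity reads
\begin{equation}\label{eq:dB}
\int_0^1\E{\abs{\zeta_r}^2}\frac{dr}r=-\log\pk{G\in A}.
\end{equation}
Write $x'=x-\Pi_ix$, and let $\pi(x')$ be the Gaussian measure of the section of $A$ at $x'$. Given $(U',Z')$, the pair $(\Pi_iU,\Pi_iZ)$ has the same structure as $(U,Z)$, with $A$ replaced by its section at $U'$. Moreover, $U_r$ is a function of $(\Pi_iU_r,U',Z')$. By Jensen's inequality and \eqref{eq:dB} for the sections, the integral in \eqref{eq:p3} is at most
$$\int_0^1\E{\abs{\E{\Pi_iZ_r\,|\,\Pi_iU_r,U',Z'}}^2}\frac{dr}r=\E{\log\frac1{\pi(U')}}\le\log\E{\frac1{\pi(U')}}.$$
The last expectation equals $\pk{\pi(G')>0}/\pk{G\in A}$, which is at most $\pk{G\in A_i}/\pk{G\in A}\le e^{ai}$. This proves \eqref{eq:p3}.

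Now put $L=2a/\vn$ and average over both $U$ and $r$:
$$z(Z)=\frac1L\int_{e^{-L}/2}^{1/2}\E{\zeta_r/\bar r\,|\,Z}\frac{dr}r .$$
On the range of integration $\bar r^2\ge3/4$. By convexity and the three properties above, $z$ is $1$-Lipschitz and
$$F(Z-z(Z))\le7e^L\delta,\qquad\E{\abs{\Pi_iz(Z)}^2}\le\frac{4ai}{3L}\le\vn i.$$
The variables $S_k=2^{-k/2}\abs{\Pi_{2^k}z(Z)}$, $k\ge0$, satisfy $[z(Z)]\le\sup_kS_k$ and $\E{S_k^2}\le\vn$. By Proposition \ref{Prop:G}(iii), $\Var(S_k)\le\min(\vn,2^{-k})\le\sqrt\vn\,2^{-k/2}$. Therefore
$$\E{[z(Z)]}\le\sqrt\vn+\Big(\sum_{k\ge0}\Var(S_k)\Big)^{1/2}\le3\vn^{1/4}.$$
Since $F(Z)\le F(Z-z(Z))+\lambda[z(Z)]$, the lemma follows. \QED

\end{document}
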